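\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,dsfont}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathds 1}

\begin{document}

\title[Time rearrangement of periodic eigenvalues]{Time rearrangement of periodic parabolic eigenvalues: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the effect of rearranging in time the potential of a periodic parabolic operator. Bogosel, Mazari-Fouquer and Nadin proved that, for quadratic potentials, the symmetric decreasing rearrangement lowers the principal eigenvalue, strictly unless it is a translation. They also proved that a related Talenti inequality holds in $L^2$ and fails in $L^{2k}$ for $k\geq2$. We give short proofs of both theorems in full. The first follows from writing the eigenvalue as the minimum of a one-dimensional energy, the second from an explicit competitor. We also show that their general theorem on the symmetry in time of optimisers is false as stated, and we derive a weaker version from the submultiplicativity of the operator norm.
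\end{abstract}

\maketitle

\textbf{Keywords:} Periodic parabolic operator, Principal eigenvalue, Rearrangements, Ermakov--Pinney equation, Symmetry breaking.

\textbf{MSC Classification:} 35P05, 35K10, 26D15.

\section{Introduction \& main results}

\subsection{Setting and objectives}

\subsubsection{Scope of the paper}
Fix $T>0$ and set $\T=\R/2\pi\mathbb Z$. For a bounded potential $m$ that is $T$-periodic in time, $\lambda(m)$ is the number for which
\[
\partial_tu-\Delta u=mu+\lambda(m)u\quad\text{in }\R\times\T^d
\]
has a positive $T$-periodic solution. Bogosel, Mazari-Fouquer \& Nadin \cite{BMN} asked whether this eigenvalue, and its analogue in $\R^d$, decrease when the potential is made symmetric and unimodal in time. Three of their statements concern us.
\begin{enumerate}
\item Their core comparison result \cite[Theorem 2]{BMN} answers the question for quadratic potentials. Our main purpose is a simpler proof of it, equality case included. This is Theorem \ref{Th:A}.
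\item The statement they introduce as their main theorem \cite[Theorem 5]{BMN} is a symmetry breaking result for Talenti inequalities. We reprove it in full as Theorem \ref{Th:B}.
\item Their general symmetry result \cite[Theorem 1]{BMN} cannot be proved as stated. Theorem \ref{Th:C} gives a counterexample and a partial substitute.
\end{enumerate}
We do not revisit the two scaling limits \cite[Theorems 3 and 4]{BMN}.

\subsubsection{State of the art}
\paragraph{\emph{Rearrangements and non-symmetric operators}}
We refer to Hess \cite{Hess} and Daners \cite{Daners} for the theory of $\lambda(m)$. The only proofs of Theorems \ref{Th:A} and \ref{Th:B} known to us are those of \cite{BMN}. There, a Gaussian ansatz reduces Theorem \ref{Th:A} to a Riccati equation, whose periodic solutions are classified through an auxiliary family of non-symmetric eigenvalue problems. The inequality and its strictness are then imported from a theorem of Nadin \cite{Nadin}. We keep the ansatz and need neither the classification nor that theorem. Our argument is nevertheless indebted to \cite{Nadin}: the idea of trading a drift for an energy involving $\int r^{-2}$, and then rearranging, comes from there.

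\paragraph{\emph{Amplitude equations and reflections}}
The Euler--Lagrange equation of our energy is the Ermakov--Milne--Pinney equation \cite{Milne,Pinney}. Its link with Hill's equation and with time-dependent harmonic oscillators is classical, see for instance \cite{Unterberger}. Our equality analysis contains a one-dimensional case of the theorem of Brothers \& Ziemer \cite{BZ}, which we prove directly. Cutting the period into two halves of equal mass and reflecting them is the strategy of \cite{BMN}. We implement it by reflection positivity, in the spirit of \cite{FILS}.

\subsection{Mathematical statement of the problem}

\subsubsection{Symmetric rearrangement}
Functions of time are extended by $T$-periodicity, and $\fint f=\frac1T\int_0^Tf$. We call $f$ \emph{symmetric} if $f(T-t)=f(t)$. We write $f^\#$ for the symmetric function that is equimeasurable with $f$ and non-decreasing on $(0,T/2)$, and we set $f_\#=-(-f)^\#$. For $q$ bounded and $r\in W^{1,2}_{\rm per}$ positive, the Hardy--Littlewood and P\'olya--Szeg\H o inequalities \cite{Kesavan} give $r_\#\in W^{1,2}_{\rm per}$ and
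\begin{equation}\label{Eq:HLPS}
\fint q^\#r_\#^2\leq\fint qr^2,\qquad \fint (r_\#')^2\leq\fint(r')^2 .
\end{equation}
The second one is the usual inequality in $W^{1,2}_0(0,T)$, applied to $\max r-r$ after translating a maximum point of $r$ to $0$.

\subsubsection{Admissible classes and the optimisation problems}
Given $\kappa\geq0$ and $m_0\in(-\kappa,1)$, let $\mathcal M$ be the set of potentials with $-\kappa\leq m\leq1$ and space-time average $m_0$. Given a bounded function $\bar c=\bar c^\#$, let $\mathcal C$ be the set of bounded $T$-periodic functions $c$ such that
\[
\int_0^Tc=\int_0^T\bar c,\qquad \sup_{|E|=s}\int_Ec\leq\sup_{|E|=s}\int_E\bar c\quad\text{for all }s\in[0,T],
\]
where $E\subset(0,T)$. By the majorisation theorem of Hardy, Littlewood \& P\'olya \cite{HLP}, $\fint c^2\leq\fint\bar c^2$ for all $c\in\mathcal C$. For a fixed $V\in L^\infty(\T^d)$, the problems of \cite{BMN} are
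\begin{gather}
\min_{m\in\mathcal M}\lambda(m),\label{Pv:1}\\
\min_{c\in\mathcal C}\lambda(cV).\label{Pv:2}
\end{gather}

\subsection{Main results}

\subsubsection{Time rearrangement for Gaussian potentials}
Let $A$ be a symmetric positive definite $d\times d$ matrix and let $c\geq0$ be bounded and $T$-periodic. Consider, in the sense of distributions,
\begin{equation}\label{Eq:Gauss}
\begin{cases}
\partial_tw-\Delta w+\frac12c(t)\langle x,Ax\rangle w=\overline\lambda(c)w\quad\text{in }\R\times\R^d,\\
w\text{ bounded and $T$-periodic in time},\quad w\geq0,\quad w\not\equiv0.
\end{cases}
\end{equation}
This includes the normalisation $0\leq w\leq w(0,0)=1$ of \cite{BMN}. We leave aside the trivial case $c\equiv0$, in which $c=c^\#$.

\begin{theorem}\label{Th:A}
There is exactly one number $\overline\lambda(c)$ for which \eqref{Eq:Gauss} has a solution. It satisfies
\[
\overline\lambda(c)\geq\overline\lambda(c^\#),
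\]
with equality if and only if $c$ is a translate of $c^\#$.
\end{theorem}

\subsubsection{Time-periodic Talenti inequalities}
Take $d=1$, $T=2\pi$ and $\bar c(t)=\cos(\pi+t)$. For $c\in\mathcal C$, let $\varphi_c$ be the periodic solution with zero average of $\partial_t\varphi_c-\Delta\varphi_c=c(t)\cos x$. For an integer $k\geq1$, set $J_k(c)=\iint_{(0,T)\times\T}\varphi_c^{2k}$.

\begin{theorem}\label{Th:B}
The function $\bar c$ maximises $J_k$ over $\mathcal C$ if and only if $k=1$.
\end{theorem}

\subsubsection{Symmetry in time of optimal potentials}
According to \cite[Theorem 1]{BMN}, every solution of \eqref{Pv:1} or \eqref{Pv:2} is symmetric in time up to a translation. We prove the following.

\begin{theorem}\label{Th:C}
Let $T>0$ and $d\geq1$.
\begin{enumerate}
\item After a translation, any solution of \eqref{Pv:1} coincides on each half-period with a symmetric solution. The same holds for \eqref{Pv:2} if $\bar c$ takes two values.
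\item There are a non-constant $V$ and a three-valued function $c_0$ such that, for $\bar c=c_0^\#$, every $c\in\mathcal C$ with a symmetric translate satisfies $\lambda(cV)>\lambda(c_0V)$. In particular, no solution of \eqref{Pv:2} is symmetric up to a translation.
\end{enumerate}
\end{theorem}

Taking $c=c_0^\#$ in (2) also disproves, for general $c$ and $V$, the inequality $\lambda(c^\#V)\leq\lambda(cV)$ conjectured in \cite{BMN}.

\subsection{Some comments on the proofs}
Theorem \ref{Th:A} rests on one energy,
\[
E_q(r):=\fint\Big((r')^2+qr^2+\frac1{r^2}\Big),\qquad e(q):=\inf\big\{E_q(r):\ r\in W^{1,2}_{\rm per},\ r>0\big\}.
\]
Its minimisers produce the eigenfunction, its minimum gives the eigenvalue, and \eqref{Eq:HLPS} applies to it term by term. Theorem \ref{Th:B} is a first-order argument, as in \cite{BMN}, but a single variation replaces the adjoint state and the optimality conditions.

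Part (1) of Theorem \ref{Th:C} is weaker than the claim of \cite{BMN}: we neither prove nor disprove that \emph{every} solution is symmetric in those two cases. At that step, \cite{BMN} identifies the eigenfunction of the reflected potential with the reflected eigenfunction. We could not justify this, since time reversal exchanges direct and adjoint eigenfunctions. Part (2) is possible because reflecting one half of $c\in\mathcal C$ may lead out of $\mathcal C$, even if both halves have the same integral.

\section{Proof of Theorem \ref{Th:A}}

\subsection{A variational formula for the eigenvalue}
Let $q\geq0$, $q\not\equiv0$, be bounded and $T$-periodic. We first check that $e(q)$ is attained. Along a minimising sequence, $\fint|(\ln r)'|\leq\frac12E_q(r)$ is bounded, and hence so is $\max r/\min r$. The term $\fint qr^2$ bounds $\min r$ from above, and the term $\fint r^{-2}$ bounds $\max r$ away from $0$. The sequence thus stays between two positive constants and is bounded in $W^{1,2}$, so the direct method applies. Any minimiser belongs to $W^{2,\infty}_{\rm per}$ and solves
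\begin{equation}\label{Eq:EL}
r''=qr-r^{-3}.
\end{equation}
Multiplying by $r$ and integrating gives $e(q)=2\fint r^{-2}$.

\begin{proposition}\label{Pr:Formula}
Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $A$. Problem \eqref{Eq:Gauss} has a solution if and only if $\overline\lambda(c)$ equals
\[
\Lambda:=\frac14\sum_{i=1}^de(2\mu_ic).
\]
\end{proposition}

\begin{proof}
For $q$ as above and $r$ a minimiser of $E_q$, set
\[
y_\pm(t):=r(t)\exp\Big(\pm\int_0^tr^{-2}\Big).
\]
By \eqref{Eq:EL}, $y_\pm''=qy_\pm$. Thus $y_\pm$ is positive and convex. Since it tends to $0$ at $\mp\infty$, the continuous periodic function $\gamma_\pm:=\pm y_\pm'/y_\pm$ is positive. It satisfies $\pm\gamma_\pm'+\gamma_\pm^2=q$, so that
\[
W_\pm^q(t,x):=y_\pm(t)^{-1/2}e^{-\gamma_\pm(t)x^2/4}\quad\text{solves}\quad\pm\partial_tW-\partial_{xx}W+\tfrac14qx^2W=0.
\]
Moreover $W^q_\pm(t+T,\cdot)=e^{\mp Te(q)/4}W^q_\pm(t,\cdot)$. In orthonormal coordinates that diagonalise $A$, the functions
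\[
w_\pm(t,x):=e^{\pm\Lambda t}\prod_{i=1}^dW_\pm^{2\mu_ic}(t,x_i)
\]
are therefore positive, $T$-periodic, and solve
\[
\pm\partial_tw_\pm-\Delta w_\pm+\tfrac12c\langle x,Ax\rangle w_\pm=\Lambda w_\pm .
\]
In particular $(\Lambda,w_+)$ solves \eqref{Eq:Gauss}.

Conversely, let $(\overline\lambda(c),w)$ solve \eqref{Eq:Gauss}. The functions $w_-$, $\partial_tw_-$, $\nabla w_-$ and $\nabla^2w_-$ have Gaussian decay, uniformly in time, so $w_-$ may be used as a test function. We obtain $(\overline\lambda(c)-\Lambda)\iint_{(0,T)\times\R^d}ww_-=0$, whence $\overline\lambda(c)=\Lambda$.
\end{proof}

\subsection{Rearranging the energy}
As $(2\mu_ic)^\#=2\mu_ic^\#$ and $e$ is invariant under translations, Theorem \ref{Th:A} follows from Proposition \ref{Pr:Formula} and the next statement.

\begin{proposition}
We have $e(q)\geq e(q^\#)$. If equality holds, then $q$ is a translate of $q^\#$.
\end{proposition}

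\begin{proof}
Let $r$ minimise $E_q$ and set $R:=r_\#$. By \eqref{Eq:HLPS} and equimeasurability,
\[
e(q)=E_q(r)\geq E_{q^\#}(R)\geq e(q^\#).
\]

Assume now that equality holds. Then $R$ minimises $E_{q^\#}$, and $\int_0^T(r')^2=\int_0^T(R')^2$. By \eqref{Eq:EL},
\[
q=r''/r+r^{-4},\qquad q^\#=R''/R+R^{-4},
\]
so it is enough to show that $r$ is a translate of $R$. We may assume that $a:=\min r<b:=\max r$.

On $(0,T/2)$, the Lipschitz function $p:=-R'$ is non-negative and not identically zero, while $q^\#$ is non-decreasing. Differentiating the equation of $R$ in the sense of distributions gives
\[
-p''+(q^\#+3R^{-4})p=R\,(q^\#)'\geq0\quad\text{in }(0,T/2).
\]
By the strong maximum principle \cite[Theorem 8.19]{GT}, $p>0$ in $(0,T/2)$. As $R$ is symmetric, we can thus write $|R'|=P(R)$ on $\R$, where $P$ is continuous on $[a,b]$ and positive on $(a,b)$.

By equimeasurability, and because $r$ travels from $b$ to $a$ and back in each period,
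\[
\int_0^TP(r)^2=\int_0^T(R')^2=2\int_a^bP,\qquad\int_0^TP(r)|r'|\geq2\int_a^bP .
\]
Expanding the square, we get $\int_0^T(|r'|-P(r))^2\leq0$. Hence $|r'|=P(r)$.

Translate $r$ so that $r(0)=b$, $r(t_1)=a$ and $a<r<b$ on $(0,t_1)$, for some $t_1>0$. On that interval $r'=-P(r)$, so $t=\int_{r(t)}^bdy/P(y)$. The same relation holds for $R$ on $(0,T/2)$. Therefore $t_1=T/2$ and $r=R$ on $[0,T/2]$. By the same quadrature, the passage from $a$ back to $b$ follows the increasing branch of $R$ and lasts $T/2$. It thus fills $[T/2,T]$, and $r=R$.
\end{proof}

\section{Proof of Theorem \ref{Th:B}}
We have $\varphi_c=\omega_c(t)\cos x$, where $\omega_c$ is the periodic solution of $\omega_c'+\omega_c=c$. Hence $J_k(c)$ is a fixed positive multiple of $\fint\omega_c^{2k}$. For $\bar c=-\cos t$ we find
\[
\omega_{\bar c}=-\frac{\cos s}{\sqrt2},\qquad s:=t-\frac\pi4 .
\]

\textbf{The case $k=1$.} For $c\in\mathcal C$ we have $\fint\omega_c=\fint c=0$. Wirtinger's inequality gives
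\[
2\fint\omega_c^2\leq\fint\big((\omega_c')^2+\omega_c^2\big)=\fint c^2\leq\fint\bar c^2=2\fint\omega_{\bar c}^2 .
\]

\textbf{The case $k\geq2$.} For $|\e|<1/4$, the map $\Phi_\e(t):=t+\e(1+2\cos2t)$ is a diffeomorphism of the circle. Set $c_\e:=\bar c\circ\Phi_\e^{-1}$. Since $\bar c$ is even, every bounded Borel function $F$ satisfies
\[
\fint F(c_\e)=\fint F(\bar c)(1-4\e\sin2t)=\fint F(\bar c).
\]
Thus $c_\e$ is equimeasurable with $\bar c$, and $c_\e\in\mathcal C$. As $(1+2\cos2t)\sin t=\sin3t$, we have $c_\e=\bar c-\e\sin3t+O(\e^2)$ uniformly. Consequently $\omega_{c_\e}=\omega_{\bar c}+\e\eta+O(\e^2)$, where
\[
\eta=\frac{3\cos3t-\sin3t}{10}=-\frac{2\cos3s+\sin3s}{5\sqrt2}.
\]
It follows that
\[
\frac{d}{d\e}\Big|_{\e=0}\fint\omega_{c_\e}^{2k}=\frac{4k}{5\cdot2^k}\fint\cos^{2k-1}(s)\cos(3s)=\frac{8k}{5\cdot 8^{k}}\binom{2k-1}{k-2}>0 .
\]
Hence $J_k(c_\e)>J_k(\bar c)$ for small $\e>0$.\qed

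\section{Proof of Theorem \ref{Th:C}}
Let $U_m(t,s)$ be the positivity preserving operator on $L^2(\T^d)$ that solves $\partial_tz-\Delta z=mz$ from time $s$ to time $t$. We use the standard description of the principal eigenvalue \cite{Hess,Daners}: $e^{-T\lambda(m)}$ is the spectral radius of $U_m(T,0)$, and it is associated with a continuous positive eigenfunction.

\subsection{Reflection of a half-period}
Suppose that $m$ is symmetric in time. If $z$ and $\zeta$ solve the equation on $(0,T/2)$ and $(T/2,T)$ respectively, then $\int_{\T^d}z(t)\zeta(T-t)$ is constant for $t\in[0,T/2]$. This means that $U_m(T,T/2)=U_m(T/2,0)^*$, whence
\begin{equation}\label{Eq:Norm}
e^{-T\lambda(m)}=\|U_m(T/2,0)\|^2=\|U_m(T,T/2)\|^2 .
\end{equation}
For a general $m$, let $m_1$ and $m_2$ be the symmetric potentials that agree with $m$ on $(0,T/2)$ and on $(T/2,T)$ respectively. Since $e^{-T\lambda(m)}\leq\|U_m(T,T/2)\|\,\|U_m(T/2,0)\|$, \eqref{Eq:Norm} yields
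\begin{equation}\label{Eq:Reflection}
\lambda(m)\geq\tfrac12\big(\lambda(m_1)+\lambda(m_2)\big).
\end{equation}
Let $m$ solve \eqref{Pv:1}. By the intermediate value theorem, we can translate it so that it has the same integral on both half-periods. Then $m_1,m_2\in\mathcal M$, and \eqref{Eq:Reflection} forces both to be optimal. If $\bar c$ takes two values, then $\mathcal C=\{\min\bar c\leq c\leq\max\bar c,\ \fint c=\fint\bar c\}$ and the same argument applies. This proves (1).

\subsection{The counterexample}
Our potential depends on one space variable only, so we may take $d=1$. Let $\delta>0$ be small and $a:=\ln(1/\delta)$. Define
\begin{gather*}
I_+:=(0,\delta),\qquad I_-:=(2\sqrt\delta,2\sqrt\delta+\delta),\qquad V:=\one_{I_+}-\one_{I_-},\\
c_0:=\frac{2a}{\delta^2}\Big(\one_{(0,\delta^2)}-\one_{(\delta+\delta^2,\delta+2\delta^2)}\Big)\quad\text{on }(0,T).
\end{gather*}
Points of $I_+$ and $I_-$ lie at distance between $\sqrt\delta$ and $3\sqrt\delta$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $T$. The heat kernel $p_t$ of $\T$ satisfies, for $0<|x|\leq\pi$,
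\[
\frac{e^{-x^2/4t}}{\sqrt{4\pi t}}\leq p_t(x)\lesssim\frac1{|x|}\quad(0<t\leq T),\qquad 1\lesssim p_t(x)\lesssim1\quad(T/6\leq t\leq T).
\]
We show that
\begin{equation}\label{Eq:Goal}
e^{-T\lambda(c_0V)}\gtrsim\delta^{-5/2},\qquad e^{-T\lambda(cV)}\lesssim\delta^{-2}\quad\text{for all symmetric }c\in\mathcal C.
\end{equation}
As $\mathcal C$ and $\lambda$ are invariant under time translations, this proves (2) for $\delta$ small enough.

\textbf{The lower bound.} Let $z(t):=U_{c_0V}(t,0)1$. During the first pulse the potential equals $2a/\delta^2$ on $I_+$, and during the second it has this value on $I_-$. Compare $z$ with the solution that vanishes at the ends of the relevant interval and starts from a sine. If $z\geq K$ on that interval when the pulse starts, then its integral over the interval when the pulse ends is at least
\[
Ke^{2a-\pi^2}\,\frac{2\delta}\pi\gtrsim\frac K\delta .
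\]
Thus $\int_{I_+}z(\delta^2)\gtrsim\delta^{-1}$. After free diffusion for a time $\delta$, we have $z\gtrsim\delta^{-3/2}$ on $I_-$. After the second pulse, $\int_{I_-}z\gtrsim\delta^{-5/2}$. The remaining free diffusion lasts at least $T/2$, so $\min z(T)\gtrsim\delta^{-5/2}$. Finally, if $u$ is the positive eigenfunction of $U_{c_0V}(T,0)$, then $e^{-T\lambda(c_0V)}u\geq(\min u)\,z(T)$. Evaluating at a minimum point of $u$ gives the first half of \eqref{Eq:Goal}.

\textbf{The upper bound.} Let $c=c_+-c_-\in\mathcal C$ be symmetric. The definition of $\mathcal C$ gives $\int_0^Tc_-=\int_0^Tc_+\leq2a$, so $\int_0^{T/2}c_\pm\leq a$. Let $X$ be the Brownian motion on $\T$ with generator $\Delta$, and $S:=U_{cV}(T,T/2)$. By the Feynman--Kac formula and the symmetry of $c$,
\[
Sf(x)=\mathbb E_x\Big[f(X_{T/2})\exp\int_0^{T/2}c(t)V(X_t)\,dt\Big].
\]
Set $\theta_\pm:=\frac1a\int_0^{T/2}c_\pm(t)\one_{I_\pm}(X_t)\,dt\in[0,1]$. By convexity, the exponential is at most
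\[
e^{a\theta_+}e^{a\theta_-}\leq(1+e^a\theta_+)(1+e^a\theta_-)\leq1+2\delta^{-1}+\delta^{-2}\theta_+\theta_- .
\]
Expanding $\theta_+\theta_-$ as a double integral and using the Markov property, we obtain
\[
\|S\|\leq1+2\delta^{-1}+\delta^{-2}\sup\big\|e^{t_1\Delta}\one_{I_\pm}e^{t_2\Delta}\one_{I_\mp}e^{t_3\Delta}\big\|,
\]
where the supremum is over both signs and over $t_i\geq0$ with $t_1+t_2+t_3=T/2$. One of the $t_i$ is at least $T/6$. We bound operator norms by Hilbert--Schmidt norms.
\begin{itemize}
\item If $t_2\geq T/6$, then $\|\one_{I_\pm}e^{t_2\Delta}\one_{I_\mp}\|\lesssim\delta$.
\item If $t_1\geq T/6$, then $\|e^{t_1\Delta}\one_{I_\pm}\|\lesssim\sqrt\delta$, while $\|\one_{I_\pm}e^{t_2\Delta}\one_{I_\mp}\|\lesssim\delta\cdot\delta^{-1/2}$ for every $t_2$. The case $t_3\geq T/6$ follows by taking adjoints.
\end{itemize}
The supremum is therefore $\lesssim\delta$, and $\|S\|\lesssim\delta^{-1}$. By \eqref{Eq:Norm}, this is the second half of \eqref{Eq:Goal}.\qed

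\section{Conclusion}
For quadratic potentials, the comparison in time reduces to the classical rearrangement inequalities for $E_q$. Theorem \ref{Th:C} shows that an extension to potentials $c(t)V(x)$ on the torus requires further assumptions. In our example $c$ changes sign, and we do not know whether $\lambda(c^\#V)\leq\lambda(cV)$ always holds when $c\geq0$. We also leave open whether every solution of \eqref{Pv:1} is symmetric in time.

\end{document}
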